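\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RTILE}{\textsc{RTile}\xspace}
\newcommand{\DRTILE}{\textsc{DRTile}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Approximability of Rectangle Tiling Binary Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the binary \RTILE problem, an $n\times n$ array $A$ of zeros and ones has to be cut into at most $p$ rectangles so that the heaviest rectangle is as light as possible. We give a linear time $\frac74$-approximation algorithm that works for every $A$ and $p$. The best ratio known so far was the smaller of $2$ and $\frac32+\frac{p^2}{w(A)}$, where $w(A)$ is the number of ones. A second linear time algorithm finds tiles of weight $\frac32L+O(\sqrt L)$, where $L=\lceil w(A)/p\rceil$, again with no restriction on $p$.

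Both constants, $\frac74$ and $\frac32$, are optimal unless $\mathrm P=\mathrm{NP}$. For every fixed $L\ge3$ we prove that it is NP-hard to decide whether the optimum is at most $L$ or greater than $\frac32L$. For $L=4$ this is a gap of $\frac74$. Previously the binary problem was not known to be NP-hard. The same reduction raises the inapproximability bound for arrays with general weights from $\frac43$ to $2-\varepsilon$.
\end{abstract}

\section{Introduction}

Let $A$ be an $n\times n$ array of non-negative numbers. A \emph{tile} is a rectangular subarray of $A$, and its \emph{weight} is the sum of its entries. We consider two problems about partitions of $A$ into tiles, mainly for \emph{binary} arrays, whose entries are $0$ and $1$.

\smallskip\noindent\textbf{\RTILE:} Given $A$ and an integer $p\ge 1$, find a partition into at most $p$ tiles that minimizes the largest weight of a tile.

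\smallskip\noindent\textbf{\DRTILE:} Given $A$ and a bound $W$, find a partition into as few tiles as possible, none of them heavier than $W$.

\smallskip\noindent\textbf{Motivation:} Such partitions are used to divide a spatial workload among processors and to build histograms in databases \cite{KMP,SBC}. The binary case arises when the workload is a set of grid points, such as the non-zero entries of a sparse matrix.

\smallskip\noindent\textbf{Related Work:} For general weights, Khanna, Muthukrishnan and Paterson \cite{KMP} gave a $\frac52$-approximation for \RTILE and proved that ratios below $\frac54$ are NP-hard to achieve. The upper bound was lowered in a series of papers, among them \cite{LP,BDMR}, and stands at Paluch's $\frac{17}8$ \cite{Pal}. G{\l}uch and Lory\'s \cite{GL} raised the lower bound to $\frac43$. Both hardness proofs use entries larger than $1$.

\smallskip\noindent\textbf{Previous Work:} For binary \RTILE, the ratio $\frac94$ of \cite{KMP} was improved to $2$ by Lory\'s and Paluch \cite{LP} and by Berman et al.\ \cite{BDMR}. The work closest to ours is that of Ghosal, Meesum and Paluch \cite{GMP}. They obtained the ratio $\frac32+\frac{p^2}{w(A)}$, where $w(A)$ is the weight of $A$. This is below $2$ only when $p<\sqrt{w(A)/2}$. They also showed that a ratio below $\frac32$ cannot be proved from the lower bound $L=\lceil w(A)/p\rceil$, and noted that the complexity of binary \RTILE was unknown.

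\smallskip\noindent\textbf{Our Results:} We determine the best polynomial time approximation ratio for binary \RTILE, both in the worst case and in the limit of large optimum, assuming $\mathrm P\neq\mathrm{NP}$.
\begin{enumerate}
\item In linear time, every binary array can be partitioned into at most $p$ tiles of weight at most $\min\{\lfloor\frac74L\rfloor,\lceil\frac53L\rceil\}$ (Theorem~\ref{thm:74}).
\item In linear time, it can also be partitioned into at most $p$ tiles of weight at most $\frac32L+\min\{\frac p2+2,\ \frac54\sqrt L+5\}$ (Theorem~\ref{thm:32}). The corresponding guarantee in \cite{GMP} is at least $\frac32L+p$.
\item For every $L\ge3$ some instances need a tile of weight at least $\lfloor\frac32L\rfloor+1$ (Theorem~\ref{thm:tight}), and it is NP-hard to distinguish optimum at most $L$ from optimum at least $\lfloor\frac32L\rfloor+1$ (Theorem~\ref{thm:hard}). Thus $\frac74$ is the optimal ratio, and the term $\frac{p^2}{w(A)}$ in \cite{GMP} cannot simply be dropped.
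\item With general weights, \RTILE is NP-hard to approximate within any constant below $2$ (Theorem~\ref{thm:weighted}).
\end{enumerate}
We do not determine the exact additive term in the second result, and we do not consider higher dimensions.

Two ideas in our algorithms come from \cite{Pal,GMP}: a sweep that stops at \emph{boundary} columns, and adding up the inequalities of a vertical and a horizontal sweep. Our sweep is a restricted form of the dynamic programming used for jagged partitions, see \cite{SBC}. The term $\frac{p^2}{w(A)}$ in \cite{GMP} accounts for the crossings of vertical and horizontal boundaries. We keep their number small by cutting horizontally only inside narrow slabs. Our hardness proof starts from a planar satisfiability problem, as do those in \cite{KMP,GL}, but its gadgets are different. They are long diagonal \emph{chains}, related to the diagonal of crosses in \cite{GMP}, for which raising the weight bound from $L$ to $\lfloor\frac32L\rfloor$ saves at most two tiles.

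\smallskip\noindent\textbf{Organization:} Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:bound} describes the sweep. The two algorithms are in Sections~\ref{sec:74} and~\ref{sec:32}. Section~\ref{sec:tight} constructs the chains, and Section~\ref{sec:hard} uses them to prove NP-hardness. Sections~\ref{sec:dual} and~\ref{sec:weighted} treat \DRTILE and general weights.

\section{Preliminaries}\label{sec:prelim}

We write $w(S)$ for the weight of a set $S$ of cells and $\OPT$ for the optimum of an \RTILE instance. Columns are numbered from the left and rows from the bottom. The cell $(x,y)$ lies in column $x$ and row $y$. The subarray $A[a..b]$ formed by the columns $a,\dots,b$ is called a \emph{slab}. For a positive integer $W$, a \emph{$W$-partition} is a partition into tiles of weight at most $W$.

In Sections~\ref{sec:prelim}--\ref{sec:32} the array $A$ is binary, $w(A)>0$, and $L=\lceil w(A)/p\rceil$. Hence $\OPT\ge L$ and $w(A)\le pL$. A zero column can be deleted and later added to the tiles next to it, so we assume there that $A$ has no zero column. The array need not be square, and $n$ denotes its number of columns.

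Suppose that no row of the slab $A[a..b]$ is heavier than $W$. We cut the slab horizontally, from the bottom up, and start a new tile whenever the next row would bring the weight of the current tile above $W$. Let $h(a,b)$ be the number of tiles obtained. If the slab has a row heavier than $W$, let $h(a,b)=\infty$. For a single column, $h(b,b)=\lceil w(A[b..b])/W\rceil$.

\begin{fact}\label{fact:greedy}
If $1\le t<h(a,b)<\infty$, then $S=A[a..b]$ has $t-1$ distinct rows whose total weight $R$ satisfies $w(S)+R\ge t(W+1)$.
\end{fact}

\begin{proof}
Let $G_i$ be the $i$-th tile and $r_i$ its first row. Then $w(G_i)+w(r_{i+1})\ge W+1$ for $1\le i\le t$. Add these inequalities. The sets $G_1,\dots,G_t,r_{t+1}$ are disjoint, and the remaining terms are the rows $r_2,\dots,r_t$.
\end{proof}

\section{The Boundaries and Their Multiplicities}\label{sec:bound}

Fix $W$. The following \emph{sweep} passes over the columns and maintains the number $F(b)$ of tiles spent on $A[1..b]$.

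\begin{definition}\label{def:sweep}
Let $F(0)=0$. For $b=1,\dots,n$, let $C_b$ consist of $b$ and the last two boundaries before $b$ (or all of them, if there are fewer than two), and put
\[
F(b)=\max\Bigl\{F(b-1),\ \min_{a\in C_b}\bigl(F(a-1)+h(a,b)\bigr)\Bigr\}.
\]
Column $b$ is a \emph{boundary} if $F(b)>F(b-1)$. Its \emph{multiplicity} is $F(b)-F(b-1)$.
\end{definition}

\begin{fact}\label{fact:sweep}
A $W$-partition of $A$ into at most $F(n)$ tiles can be found in time linear in the size of $A$.
\end{fact}

\begin{proof}
By induction, $A[1..b]$ has a $W$-partition into at most $F(b)$ tiles: take a minimizing $a$, and join the partition of $A[1..a-1]$ to the horizontal partition of $A[a..b]$. Given the prefix sums of the rows, each value $h(a,b)$ takes one pass over the rows. At most three values are needed per column.
\end{proof}

Let $1=b_0<b_1<\dots<b_k$ be the boundaries. Denote the column $b_j$ by $B_j$ and its multiplicity by $\mu_j+1$. Let $z_j$ be the total weight of the columns strictly between $B_j$ and $B_{j+1}$, and let $x_j=w(B_j)-\mu_jW$. Then
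\begin{equation}\label{eq:count}
F(n)-1=k+\sum_{j=0}^k\mu_j .
\end{equation}
If $i\le j\le i+2$, then $b_i\in C_{b_j}$. Since $b_j$ is a boundary, $F(b_j)$ equals the minimum in Definition~\ref{def:sweep}, and so
\begin{equation}\label{eq:window}
h(b_i,b_j)\ \ge\ F(b_j)-F(b_i-1)\ =\ (\mu_i+1)+\dots+(\mu_j+1).
\end{equation}
Taking $i=j$ shows that $x_j\ge1$. For $0\le j<k$ we call $B_j,B_{j+1}$ the \emph{pair} $j$. It is \emph{light} if $\mu_j=\mu_{j+1}=0$ and \emph{heavy} otherwise.

\begin{lemma}\label{lem:ineq}
The following inequalities hold.
\begin{enumerate}
\item[(a)] $x_j+z_j+x_{j+1}\ge W+1$ for every light pair $j$.
\item[(b)] $x_j+2z_j+x_{j+1}\ge W+1-(\mu_j+\mu_{j+1})$ for every pair $j$.
\item[(c)] $x_{j-1}+2z_{j-1}+x_j+2z_j+x_{j+1}\ge 2W-1-2(\mu_{j-1}+\mu_j+\mu_{j+1})$ for $0<j<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a light pair, \eqref{eq:window} says that $A[b_j..b_{j+1}]$ is heavier than $W$. This is (a).

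Let $S$ be the slab spanned by $c\in\{2,3\}$ consecutive boundaries. Let $x$, $z$ and $\mu$ be the sums of the $x_i$, $z_i$ and $\mu_i$ inside $S$, so that $w(S)=x+z+\mu W$. If a row of $S$ is heavier than $W$, then $z\ge W+1-c$. As $x\ge c$, we get $x+2z\ge2W+2-c$, which implies (b) for $c=2$ and (c) for $c=3$.

Otherwise, by \eqref{eq:window}, Fact~\ref{fact:greedy} applies with $t=\mu+c-1$. Each row has at most $c$ ones in the boundaries, so $R\le z+c(t-1)$. Therefore
\[
x+2z\ \ge\ t(W+1)-\mu W-c(t-1)\ =\ (c-1)W+1-(c-1)(t-1).
\]
For $c=2$ this is (b), and for $c=3$ it is (c).
\end{proof}

\section{A $\frac74$-approximation}\label{sec:74}

The first algorithm is a single sweep with
\[
W=\min\{\lfloor 7L/4\rfloor,\ \lceil 5L/3\rceil\}.
\]
For $L=1,\dots,7$ this gives $W=1,3,5,7,8,10,12$. For $L\ge8$ we have $\lceil5L/3\rceil\le(5L+2)/3\le7L/4$. Hence $W\ge\frac53L$ unless $L\in\{1,2,5\}$.

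\begin{lemma}\label{lem:weight}
For this value of $W$ we have $w(A)>(F(n)-1)L$.
\end{lemma}

\begin{proof}
If $L=1$, then $w(B_j)\ge\mu_j+1$ for all $j$, so $w(A)\ge F(n)$. Let $L\ge2$, and put
\[
u_j=w(B_j)-\mu_jL=x_j+\mu_j(W-L)\ge1,\qquad g_j=u_j+2z_j+u_{j+1}.
\]
Then $2w(A)\ge 2L\sum_j\mu_j+u_0+u_k+\sum_{j<k}g_j$. By \eqref{eq:count} it is enough to prove
\begin{equation}\label{eq:goal}
u_0+u_k+\sum_{j=0}^{k-1}g_j>2kL .
\end{equation}
This is clear for $k=0$, so let $k\ge1$. Since $W-L\ge1$, parts (a) and (b) of Lemma~\ref{lem:ineq} give
\begin{equation}\label{eq:pair}
g_j\ge W+1+z_j\ \text{ for a light pair},\qquad g_j\ge 2W-L\ \text{ for a heavy pair}.
\end{equation}
In both cases $g_j\ge W+1$. For $L=2$ this reads $g_j\ge2L$, and \eqref{eq:goal} follows. For $L\ge3$ we have $W-L\ge2$, so part (c) gives
\begin{equation}\label{eq:triple}
g_{j-1}+g_j\ge2W-1+u_j\qquad(0<j<k).
\end{equation}

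\emph{Case 1: $W\ge\frac53L$.} Put $g_{-1}=g_0$ and $g_k=g_{k-1}$. Put also $v_0=u_0$, $v_k=u_k$, and $v_j=0$ for $0<j<k$. Then
\begin{equation}\label{eq:triple2}
g_{j-1}+g_j+v_j\ge2W-1+u_j\qquad(0\le j\le k),
\end{equation}
by \eqref{eq:triple} for inner $j$, and because every $g_i$ is at least $W+1$ for $j\in\{0,k\}$. We claim that every pair $j$ satisfies
\[
g_{j-1}+3g_j+g_{j+1}+v_j+v_{j+1}\ge6W .
\]
For a light pair, add \eqref{eq:triple2} for $j$ and $j+1$ to the inequality
\[
g_j+u_j+u_{j+1}=2(x_j+z_j+x_{j+1})\ge2W+2 .
\]
For a heavy pair, the left side is at least $2(W+1)+3(2W-L)\ge6W$. Summing the claim over all pairs gives $5\sum_{j=0}^{k-1}g_j+u_0+u_k\ge6kW\ge10kL$. As $u_0>0$, this implies \eqref{eq:goal}.

\emph{Case 2: $L=5$ and $W=8$.} Put $e_j=g_j-10\ge-1$. We have to show that $u_0+u_k+\sum_je_j>0$. Inequality \eqref{eq:triple} becomes $u_j\le5+e_{j-1}+e_j$.

Consider a pair $j$ with $e_j=-1$. By \eqref{eq:pair} it is light and $z_j=0$, so $u_j+u_{j+1}=9$. Hence one of its two boundaries, say $B_i$, has $u_i\ge5$. If $i\in\{0,k\}$, we charge one unit to $u_i$. Otherwise $B_i$ lies in a second pair $j'$, and $5\le u_i\le4+e_{j'}$. Then $e_{j'}\ge1$, and we charge one unit to $e_{j'}$.

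A pair $j'$ is charged at most once through each of its boundaries. Suppose that it is charged twice and $e_{j'}=1$. Then both its boundaries have $u_i=5$, so $g_{j'}=10+2z_{j'}$ is even, whereas $g_{j'}=11$. Thus a pair that is charged twice has $e_{j'}\ge2$. Each of $u_0,u_k$ is charged at most once and stays positive. So all negative terms are paid for, and the sum is positive.
\end{proof}

Since $w(A)\le pL$, Lemma~\ref{lem:weight} gives $F(n)\le p$. Together with Fact~\ref{fact:sweep} this proves the following.

\begin{theorem}\label{thm:74}
For every binary array $A$ and every $p$, a partition into at most $p$ tiles of weight at most $\min\{\lfloor\frac74L\rfloor,\lceil\frac53L\rceil\}$ can be found in $O(n^2)$ time. In particular, binary \RTILE has a linear time $\frac74$-approximation algorithm.
\end{theorem}

\section{A $\bigl(\frac32+O(1/\sqrt L)\bigr)$-approximation}\label{sec:32}

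We first show that the sweep can waste tiles only if its boundaries carry much weight. The next lemma plays the role of the dual linear program in \cite{GMP}. It holds for every $W$.

\begin{lemma}\label{lem:cert}
Let $b\ge1$, and let $X$ be the union of the boundaries in $A[1..b]$. Then
\[
w(A[1..b])+w(X)>(F(b)-1)W .
\]
\end{lemma}

\begin{proof}
The first $b$ steps of the sweep depend only on $A[1..b]$, so we may take $b=n$. Every pair $j$ satisfies
\[
x_j+z_j+x_{j+1}\ge W-\tfrac12(\mu_j+\mu_{j+1})W .
\]
For a light pair this follows from Lemma~\ref{lem:ineq}(a). For a heavy pair put $\mu=\mu_j+\mu_{j+1}\ge1$. By Lemma~\ref{lem:ineq}(b) and $x_j,x_{j+1}\ge1$, twice the left side is at least
\[
W+3-\mu=(2-\mu)W+(\mu-1)(W-1)+2\ge(2-\mu)W .
\]
Summing over the pairs and using $x_0>0$, we get $2\sum x_j+\sum z_j>kW-W\sum\mu_j$. Hence
\[
w(A)+w(X)\ \ge\ 2\sum x_j+\sum z_j+2W\sum\mu_j\ >\ \Bigl(k+\sum\mu_j\Bigr)W ,
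\]
and \eqref{eq:count} completes the proof.
\end{proof}

The second algorithm has two integer parameters, $W$ and $K$.
\begin{enumerate}
\item Sweep $A$. If $F(n)\le p$, return the resulting partition.
\item Otherwise let $b$ be the first column with $F(b)>p$, and let $X$ be the union of the boundaries in $A[1..b]$. It consists of at most $p+1$ columns. Cut $A$ into $s\le\lfloor p/K\rfloor+1$ slabs, each containing at most $K$ columns of $X$.
\item Sweep the transpose of each slab, ignoring its zero rows, and return the union of the partitions.
\end{enumerate}
The slabs are disjoint, so the running time is linear.

\begin{lemma}\label{lem:fail}
If the algorithm returns more than $p$ tiles, then $(2p-\lfloor p/K\rfloor)W<3pL+K(p+1)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cert} gives $w(A)+w(X)>pW$. Run the sweeps of Step 3 one after another, and stop as soon as the sum of their values of $F$ exceeds $p$. By then they have found at most $p+1$ boundaries, each of which is a row of one slab. Let $Y$ be their union. Applying Lemma~\ref{lem:cert} to each of the at most $s$ sweeps that were started gives
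\[
w(A)+w(Y)>(p+1-s)W\ge(p-\lfloor p/K\rfloor)W .
\]
A row of a slab meets $X$ in at most $K$ cells, so $w(X)+w(Y)\le w(A)+K(p+1)$. Add the two lower bounds and use $w(A)\le pL$.
\end{proof}

\begin{theorem}\label{thm:32}
For every binary array $A$ and every $p$, a partition into at most $p$ tiles of weight at most
\[
\tfrac32L+\min\bigl\{\tfrac p2+2,\ \tfrac54\sqrt L+5\bigr\}
\]
can be found in $O(n^2)$ time.
\end{theorem}

\begin{proof}
Take $K=p+1$. By Lemma~\ref{lem:fail}, failure implies $W<\frac32L+\frac{(p+1)^2}{2p}\le\frac{3L+p+3}2$. So the algorithm succeeds with $W=\lceil\frac{3L+p+3}2\rceil\le\frac32L+\frac p2+2$. This proves the first bound, and also the second one if $p<\sqrt L$.

If $p\ge\sqrt L$, take $K=\lceil\sqrt L\rceil\le p$. Now failure implies $(2-\frac1K)W<3L+K+1$, that is,
\[
W<\frac{3L+K+1}2+\frac{3L+K+1}{4K-2}\le\frac{3L+K+1}2+\frac{3K+7}4=\frac{6L+5K+9}4 .
\]
Here we used $3L+K+1\le3K^2+K+1\le\frac14(4K-2)(3K+7)$. So the algorithm succeeds with $W=\lceil\frac{6L+5K+9}4\rceil<\frac32L+\frac54\sqrt L+5$.
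\end{proof}

\section{Tightness of approximation}\label{sec:tight}

In this section we show that Theorem~\ref{thm:74} is exact for $3\le L\le6$, and that the bound $\frac32L$ fails for every $L\ge3$.

\begin{theorem}\label{thm:tight}
For every $L\ge3$ there are a binary array $A$ and a number $p$ such that $\lceil w(A)/p\rceil=L$ and $\OPT\ge\lfloor\frac32L\rfloor+1$.
\end{theorem}

We state the properties of our arrays in the form needed in Section~\ref{sec:hard}.

\begin{definition}\label{def:chain}
An \emph{$(L,W)$-chain} is an infinite symmetric array $M$ of non-negative integers, with a partition of the indices $1,2,\dots$ into consecutive intervals $I_1,I_2,\dots$ and a set of \emph{marked} cells that includes all non-zero cells. The columns in $I_a$ form the $a$-th \emph{strip}, and $M_N$ is the restriction of $M$ to the rows and columns in $I_1\cup\dots\cup I_N$. We require the following.
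\begin{enumerate}
\item[(C1)] Every marked cell lies in a block $I_a\times I_b$ with $|a-b|\le1$. The block $I_{a+4}\times I_{b+4}$ is a copy of $I_a\times I_b$.
\item[(C2)] The $a$-th strip has weight at most $L$, and at most $L-1$ if $4\mid a$.
\item[(C3)] In every $W$-partition of $M_N$, at least $N-2$ tiles contain a marked cell.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:chain}
For every $L\ge3$ there is a binary $(L,W)$-chain with $W=\lfloor\frac32L\rfloor$.
\end{lemma}

\begin{proof}
Write $L=2\lambda+3$ or $L=2\lambda+4$ with $\lambda\ge0$. The following table defines sequences $d_j,\alpha_j,\beta_j$ of period $4$, listed for $j=1,2,3,4$. It also lists $z_j=\alpha_j+\beta_j$ and $c_j=2+d_j+\beta_{j-1}+\alpha_j$.
\[
\begin{array}{c|c|c}
 & L=2\lambda+3,\quad W=3\lambda+4 & L=2\lambda+4,\quad W=3\lambda+6\\ \hline
d_j & 1,\ 0,\ 1,\ 0 & 1,\ 0,\ 1,\ 1\\
\alpha_j & \lambda,\ \lambda,\ \lambda,\ \lambda & \lambda+1,\ \lambda,\ \lambda,\ \lambda\\
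\beta_j & 0,\ 0,\ 0,\ 0 & 0,\ 1,\ 0,\ 0\\ \hline
z_j & \lambda,\ \lambda,\ \lambda,\ \lambda & \lambda+1,\ \lambda+1,\ \lambda,\ \lambda\\
c_j & \lambda+3,\ \lambda+2,\ \lambda+3,\ \lambda+2 & \lambda+4,\ \lambda+2,\ \lambda+4,\ \lambda+3
\end{array}
\]
In both cases the table shows that, for all $j$,
\begin{equation}\label{eq:chain}
c_j+z_j+c_{j+1}=W+1,\qquad d_{j-1}+d_j+d_{j+1}+4+2z_{j-1}+2z_j>W .
\end{equation}

Let $q_1=1$ and $q_{j+1}=q_j+z_j+1$. The \emph{pivot} $P_j=(q_j,q_j)$ gets the value $d_j$. The two \emph{links of gap $j$} are the cells $(q_j,q_{j+1})$ and $(q_{j+1},q_j)$, and they get the value $1$. We also put ones in the $\alpha_j$ cells directly above $P_j$, the $\alpha_j$ cells directly to its right, the $\beta_j$ cells directly below $P_{j+1}$, and the $\beta_j$ cells directly to its left. All other cells are $0$. The marked cells are the ones and the pivots.

Column $q_j$ has weight $c_j$, except that column $q_1$ has weight $c_1-1$. Every other column has weight $1$. Let $I_j=\{q_j,\dots,q_j+\lambda\}$, except that $I_j=\{q_j-1,\dots,q_j+\lambda+1\}$ if $L$ is even and $j\equiv2\pmod4$. Then (C1) holds. The strip weights repeat the pattern $L,L-1,L,L-1$ for odd $L$ and $L,L,L,L-1$ for even $L$, with one unit missing in the first strip. So (C2) holds.

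To prove (C3), fix a $W$-partition of $M_N$. The pivots in a tile are consecutive. By the second part of \eqref{eq:chain}, the square spanned by three consecutive pivots is heavier than $W$. So a tile has at most two pivots.

Let $D$ be a tile containing $P_j$ and $P_{j+1}$, where $2\le j\le N-2$. The square spanned by these pivots has weight $d_j+d_{j+1}+2+2z_j$. If $D$ contains a link of gap $j-1$, it has $1+\beta_{j-1}$ further ones. If it contains a link of gap $j+1$, it has $1+\alpha_{j+1}$ further ones. The three numbers add up to $c_j+z_j+c_{j+1}=W+1$. Hence there is a gap $i\in\{j-1,j+1\}$ such that $D$ contains no link of gap $i$. We assign $D$ to such a gap.

A tile that contains a link of gap $i$ and some pivot contains $P_i$ or $P_{i+1}$. If a tile is assigned to gap $i$, then $P_i$ and $P_{i+1}$ lie in different tiles, and each of these two contains at most one link of the gap. So if $r\in\{1,2\}$ tiles are assigned to a gap, then at least $r$ of its links lie in tiles without a pivot. A tile without a pivot contains at most one link altogether, because the rectangle spanned by any two links contains a pivot.

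Let $T$ be the number of tiles with two pivots. At least $T-2$ of them were assigned to gaps. Thus $N-T$ tiles contain a pivot, and at least $T-2$ other tiles contain a link.
\end{proof}

\begin{example}
For $L=4$ the lower left corner of the chain is shown below, with the pivots in bold. The first four strips are $\{1\}$, $\{2,3,4\}$, $\{5\}$ and $\{6\}$.
\[
\begin{array}{|c|ccc|c|c|c}
\cdot&\cdot&\cdot&\cdot&\cdot&1&\mathbf1\\
\cdot&\cdot&\cdot&\cdot&1&\mathbf1&1\\
\cdot&\cdot&1&1&\mathbf1&1&\cdot\\
\cdot&\cdot&\cdot&\cdot&1&\cdot&\cdot\\
1&\cdot&\mathbf0&\cdot&1&\cdot&\cdot\\
1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\mathbf1&1&1&\cdot&\cdot&\cdot&\cdot\\ \hline
\end{array}
\]
The average weight of a strip is $\frac{15}4$, yet tiles of weight $6$ do essentially no better than one tile per strip.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Take $A=M_N$ with $N=12L$, and $p=N-3$. By (C2), $w(A)\le NL-N/4=pL$. The strip weights listed above, less one link at each end, give $w(A)\ge N(L-1)-2>p(L-1)$. Thus $\lceil w(A)/p\rceil=L$. By (C3), $A$ has no $\lfloor\frac32L\rfloor$-partition into at most $p$ tiles.
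\end{proof}

\section{Hardness of approximation}\label{sec:hard}

Theorem~\ref{thm:tight} only limits algorithms that are analysed against $\lceil w(A)/p\rceil$. We now show that the same limit applies to all polynomial time algorithms. From here on, $L$ is a fixed parameter.

\begin{theorem}\label{thm:hard}
For every fixed $L\ge3$, it is NP-hard to distinguish instances of binary \RTILE with $\OPT\le L$ from instances with $\OPT\ge\lfloor\frac32L\rfloor+1$. Consequently, unless $\mathrm P=\mathrm{NP}$, no polynomial time algorithm has a ratio below $\frac74$, and none always finds tiles of weight at most $\rho\cdot\OPT+o(\OPT)$ for a constant $\rho<\frac32$.
\end{theorem}

We pass through an intermediate problem. A \emph{star} consists of a point, its \emph{centre}, and up to three axis-parallel segments, its \emph{arms}, which leave the centre in different directions. The far end of an arm is its \emph{tip}. A set of stars is in \emph{general position} if centres and tips of different stars never share an $x$-coordinate or a $y$-coordinate. Arms of different stars can then meet only by crossing at interior points. A \emph{selection} picks one arm of every star so that no two picked arms cross.

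\begin{lemma}\label{lem:stars}
It is NP-hard to decide whether a set of stars in general position has a selection.
\end{lemma}

\begin{proof}
De Berg and Khosravi \cite{dBK} proved that satisfiability is NP-complete for formulas given with the following drawing, which is called planar monotone rectilinear. Each clause has at most three literals, either all positive or all negative. The variables are disjoint intervals of the $x$-axis. A clause is a horizontal segment, above the axis if it is positive and below it otherwise, joined to its variables by vertical \emph{legs}. Nothing crosses. By sliding the legs, we may assume that positive legs end inside the left half of their variable and negative legs inside the right half.

Let $\delta>0$ be small compared with the distances in the drawing. Each variable becomes a star whose two arms are the halves of its interval.

For a positive clause at height $y$, fix one leg as its \emph{main} leg, taking the middle one if there are three. The clause becomes a star centred at the top of the main leg. One arm follows this leg and ends at height $-\delta$. For every other leg, at abscissa $x$ say, the star has a horizontal arm that ends at distance $\delta$ beyond $x$. For this leg we also add an auxiliary star centred at $(x,y-\delta)$. It has a \emph{short} arm ending at $(x,y+\delta)$ and an arm that follows the leg to $(x,-\delta)$. Negative clauses are treated symmetrically.

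There are only two kinds of crossing. A horizontal arm of a clause crosses the short arm of its auxiliary star, and an arm along a leg crosses one arm of its variable. We reach general position, with the same crossings, by moving the $i$-th star by $(i\eta,i\eta)$ for a sufficiently small $\eta>0$.

Given a selection, call a variable true if its right arm is picked. An arm along a leg can then be picked only if its literal is true. A clause picks either its main leg or a horizontal arm, and the latter forces an auxiliary star to pick its leg. So every clause is satisfied.

Conversely, given a satisfying assignment, pick the arms of the variables accordingly. For each clause pick the one or two arms that lead to one true literal. Pick the short arm of every remaining auxiliary star. This is a selection.
\end{proof}

\begin{lemma}\label{lem:reduction}
Fix an $(L,W)$-chain $M$ with $L\le W$. Given a set of stars in general position, one can construct in polynomial time an instance $(A,p)$ of \RTILE such that $\OPT\le L$ if a selection exists, and $\OPT>W$ otherwise. Every entry of $A$ is $0$, $1$, or an entry of $M$.
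\end{lemma}

\begin{proof}
\emph{The construction.} Let $\ell$ be the number of arms. Replace the coordinates by their ranks, so that all centres and tips lie in a $G\times G$ grid, where $G$ is their number. Each grid position will be a square subarray of $A$, called a \emph{box}. An arm is a line of boxes from a \emph{centre box} to a \emph{tip box}, and it contains no other centre or tip box. Arms of different stars share a box exactly when they cross.

Let $r=4(W+2)$. Group the strips of $M$ into \emph{parts} of $r$ consecutive strips. All parts have the same number $\omega$ of columns, which is a constant. Put
\[
\gamma=\omega^2+6,\qquad k=W(G^2+\ell\gamma)+1,\qquad N=kr,\qquad p=\ell N+G^2 .
\]
A box has side $k(2\omega+3)$. Its columns are divided into $k$ \emph{periods}, each of which consists, from left to right, of
\begin{center}
a demand column,\quad slot 1,\quad wall column 1,\quad slot 2,\quad wall column 2,
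\end{center}
where a slot has $\omega$ columns. The rows are divided in the same way. We fill the boxes as follows, and all other cells are $0$.
\begin{itemize}
\item A centre box has $k$ ones, called \emph{demands}. The $i$-th of them lies in the $i$-th demand column and the $i$-th demand row.
\item The tip box of a downward arm holds a copy of $M_N$ in its lowest $k\omega$ rows. The columns of part $i$ are placed in slot 1 of period $i$. For each $i<k$ we add \emph{wall $i$}. It consists of $W+1$ ones in wall column 1 of period $i$, one in a row of each of the intervals $I_{ir+4},I_{ir+8},\dots,I_{(i+1)r-4}$.
\item The tip box of an upward arm is filled in the same way, but upside down, and using slot 2 and wall column 2.
\item The tip boxes of leftward and rightward arms are the transposes of those of downward and upward arms, respectively.
\end{itemize}
The size of $A$ is polynomial.

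\medskip\emph{A selection gives an $L$-partition.} We cut every tip box into $N$ tiles. We describe this for a downward arm, the other directions being analogous. For $a=1,\dots,N-1$, remove tile $a$ from the rectangle that remains:
\begin{itemize}
\item if $r\nmid a$, remove its bottom part, up to the last row of $I_a$;
\item if $r\mid a$, remove its left part, up to the last column of $I_a$.
\end{itemize}
What remains at the end is tile $N$.

The block $I_a\times I_a$ goes to tile $a$. Of the two blocks $I_a\times I_{a+1}$ and $I_{a+1}\times I_a$, one goes to tile $a$ and the other to tile $a+1$. Since $M$ is symmetric, the weight that tile $a$ receives from $M_N$ equals the weight of its $a$-th strip. Wall $i$ lies to the right of the cut made at step $ir$. So its ones go to the tiles $ir+4,\dots,(i+1)r-4$, one to each. By (C2), all tiles have weight at most $L$, and the tiles $r,2r,\dots,kr$ have weight at most $L-1$.

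These last $k$ tiles cover the top side of the box, and each of them meets exactly one demand column. If the arm is picked, we extend them upwards to the top of the centre box. Each gains exactly one demand, so its weight is at most $L$. Picked arms share no box, so the extended tiles do not overlap. Every box that is still uncovered is zero, and we make it a tile. In total we use at most $\ell N+G^2=p$ tiles.

\medskip\emph{A $W$-partition gives a selection.} Fix a $W$-partition of $A$ into at most $p$ tiles. A tile \emph{belongs} to an arm if it contains a marked cell of that arm's copy of $M_N$. Restricting the partition to the rows and columns of the copy gives a $W$-partition of $M_N$. By (C3), at least $N-2$ tiles belong to each arm.

A tile belonging to an arm is \emph{regular} for it if it contains no corner cell of the tip box and no marked cell of part $k$ of the copy. A part has at most $\omega^2$ marked cells, so each arm has at least $N-2-(4+\omega^2)=N-\gamma$ regular tiles. A regular tile meets the tip box but avoids its corners. Hence it lies within the columns of this box or within its rows. By general position, the only other centre or tip boxes that it can meet are the centre box of the same star and the tip box of the opposite arm.

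We claim that a regular tile belongs to only one arm. If not, it belongs to two opposite arms, say vertical ones. Let it contain a marked cell of part $i$ of the lower copy and a marked cell of part $i'$ of the upper copy. By regularity, $\min\{i,i'\}<k$.

Suppose that $i\le i'$. Then wall column 1 of period $i$ lies between the columns of the two cells. By (C1), the lower cell is in a row of $I_1\cup\dots\cup I_{ir+1}$, and so it is lower than all of wall $i$. Hence the tile contains the whole of wall $i$ of the lower box. If $i'<i$, it contains wall $i'$ of the upper box for the same reason. In both cases its weight exceeds $W$, which proves the claim.

There are therefore at least $\ell(N-\gamma)$ regular tiles and at most $G^2+\ell\gamma$ others. The others contain at most $W(G^2+\ell\gamma)<k$ demands in total. So every centre box has a demand that lies in a regular tile. This tile belongs to an arm of the same star, and it runs inside one line of boxes from the tip box to the centre box. Pick this arm.

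If two picked arms crossed in some box, then one of the two tiles would traverse that box from left to right and the other from bottom to top. The tiles are distinct by the claim, and they would overlap. Hence the picked arms form a selection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The first statement follows from Lemmas~\ref{lem:chain}, \ref{lem:stars} and~\ref{lem:reduction}. For $L=4$ it says that $\OPT\le4$ is hard to distinguish from $\OPT\ge7$, which rules out every ratio below $\frac74$. An algorithm with the guarantee $\rho\cdot\OPT+o(\OPT)$, where $\rho<\frac32$, would distinguish the two cases for every sufficiently large fixed $L$.
\end{proof}

\noindent\textbf{Remark:} For $3\le L\le6$, the bound of Theorem~\ref{thm:74} equals $\lfloor\frac32L\rfloor+1$, so it matches Theorems~\ref{thm:tight} and~\ref{thm:hard} exactly. For larger $L$ our upper and lower bounds differ by $O(\sqrt L)$. We leave open whether tiles of weight $\lfloor\frac32L\rfloor+1$ always suffice.

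\section{\DRTILE}\label{sec:dual}

As in \cite{GMP}, an algorithm for \RTILE that is analysed against $\lceil w(A)/p\rceil$ also applies to the dual problem. Our bounds do not deteriorate as $p$ grows, so no assumption on the number of tiles is needed.

\begin{theorem}
Given a binary array and an integer $W\ge1$, one can find in $O(n^2)$ time a $W$-partition into at most $\bigl\lceil\bigl(\frac32+O(1/\sqrt W)\bigr)p^*\bigr\rceil$ tiles, where $p^*$ is the least possible number.
\end{theorem}

\begin{proof}
We may assume that $w(A)>0$. Let $L\ge1$ be the largest integer such that
\[
\min\bigl\{\lfloor\tfrac74L\rfloor,\ \tfrac32L+\tfrac54\sqrt L+5\bigr\}\le W .
\]
Then $W/L=\frac32+O(1/\sqrt W)$. For $p=\lceil w(A)/L\rceil$ we have $\lceil w(A)/p\rceil\le L$. So Theorem~\ref{thm:74} or Theorem~\ref{thm:32} gives a $W$-partition into at most $p$ tiles. Finally, $w(A)\le Wp^*$ implies $p\le\lceil(W/L)p^*\rceil$.
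\end{proof}

\section{The \RTILE Problem with General Weights}\label{sec:weighted}

Lemma~\ref{lem:reduction} does not require the chain to be binary, and with larger entries there are chains with $W$ close to $2L$.

\begin{theorem}\label{thm:weighted}
For every fixed $L\ge2$, it is NP-hard to distinguish $\OPT\le L$ from $\OPT\ge2L-1$ for arrays with entries in $\{0,1,L-1,L\}$. Hence \RTILE is NP-hard to approximate within $2-\varepsilon$, for every $\varepsilon>0$.
\end{theorem}

\begin{proof}
Let $M$ be the diagonal array with entries $L,L-1,L,L-1,\dots$. Let $I_a=\{a\}$, and mark the diagonal. Conditions (C1) and (C2) are clear. A tile with two diagonal cells contains two consecutive ones, so its weight is at least $2L-1$. This gives (C3) for $W=2L-2$. Now apply Lemmas~\ref{lem:stars} and~\ref{lem:reduction}.
\end{proof}

Together with the algorithm of \cite{Pal}, this places the approximation threshold for general weights between $2$ and $\frac{17}8$.

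\begin{thebibliography}{9}

\bibitem{dBK}
M.~de Berg and A.~Khosravi.
Optimal binary space partitions for segments in the plane.
\emph{International Journal of Computational Geometry \& Applications}, 22(3):187--205, 2012.

\bibitem{BDMR}
P.~Berman, B.~DasGupta, S.~Muthukrishnan and S.~Ramaswami.
Efficient approximation algorithms for tiling and packing problems with rectangles.
\emph{Journal of Algorithms}, 41(2):443--470, 2001.

\bibitem{GMP}
P.~Ghosal, S.~M.~Meesum and K.~Paluch.
Rectangle tiling binary arrays.
In \emph{APPROX/RANDOM 2024}, LIPIcs 317, 28:1--28:17. Also arXiv:2007.14142.

\bibitem{GL}
G.~G{\l}uch and K.~Lory\'s.
4/3 rectangle tiling lower bound.
arXiv:1703.01475, 2017.

\bibitem{KMP}
S.~Khanna, S.~Muthukrishnan and M.~Paterson.
On approximating rectangle tiling and packing.
In \emph{SODA 1998}.

\bibitem{LP}
K.~Lory\'s and K.~Paluch.
Rectangle tiling.
In \emph{APPROX 2000}, 206--213.

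\bibitem{Pal}
K.~Paluch.
A $2\frac18$-approximation algorithm for rectangle tiling.
In \emph{ICALP 2004}, 1054--1065.

\bibitem{SBC}
E.~Saule, E.~\"O.~Ba\c{s} and \"U.~V.~\c{C}ataly\"urek.
Load-balancing spatially located computations using rectangular partitions.
arXiv:1104.2566, 2011.

\end{thebibliography}

\end{document}
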